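\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\e}{\varepsilon}
\newcommand{\II}{\mathrm{II}}

\begin{document}

\title{\bf Unique continuation and stabilization for wave maps under the geometric control condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove unique continuation under the geometric control condition alone for all
systems $\Box u=F(x,u,\partial u)$ with $F$ analytic in $(u,\partial u)$, on a
closed manifold of any dimension: a smooth solution which is stationary in a
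region met by every light ray is stationary everywhere. For wave equations, this
was known only when the nonlinearity contains no derivative. We deduce that a
wave map into a compact analytic manifold, damped in such a region, converges to
a single harmonic map unless its gradient is unbounded. The main step is to
obtain analyticity in time from a high frequency observability estimate and a
majorant series. We also give an application to Yang--Mills fields.\\[3mm]
{\sc Key words:} wave maps, localized damping, unique continuation, analyticity,
harmonic maps, Yang--Mills equations.\\
{\sc AMS subject classification:} 35B40, 35B60, 35L71, 58E20, 58J45, 93D20.
\end{abstract}

\renewcommand{\abstractname}{R\'esum\'e}
\begin{abstract}
Nous \'etablissons le prolongement unique, sous la seule condition de contr\^ole
g\'eom\'etrique, pour les syst\`emes d'ondes dont la nonlin\'earit\'e est une
fonction analytique de la solution et de ses d\'eriv\'ees premi\`eres. Il en
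r\'esulte qu'une application d'onde localement amortie, \`a valeurs dans une
vari\'et\'e analytique compacte, converge vers une application harmonique d\`es
que son gradient reste born\'e.
\end{abstract}

\section{Introduction}

Let $(M,g)$ be a closed connected $\Cc^\infty$ Riemannian manifold of dimension
$d\geq1$. Let $N$ be a closed real analytic Riemannian manifold, which we view as
an analytic submanifold of $\RR^m$ \cite{Nash}, with second fundamental form
$\II$. This paper is about the damped wave map equation
\begin{equation}\label{eq}
\left\{\begin{array}{l}
\Box\phi+\gamma(x)\partial_t\phi
=\II(\phi)(\partial_t\phi,\partial_t\phi)-\mathrm{tr}_g\,\II(\phi)(\nabla\phi,\nabla\phi),\\[1mm]
(\phi,\partial_t\phi)(0)=(\phi_0,\phi_1)\in\Cc^\infty(M,TN),
\end{array}\right.
\end{equation}
where $\Box=\partial_t^2-\Delta$, the map $\phi$ takes its values in $N$, and
$\gamma\in\Cc^\infty(M)$ is non-negative.

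For an open set $\Oc\subset(0,T)\times M$, the geometric control condition of
\cite{BLR}, in the space-time form studied in \cite{LLTT}, reads as follows.
\begin{itemize}
\item[\bf (GCC)] For every geodesic $x(\cdot)$ of $M$ with unit speed, there is a
time $t$ such that $(t,x(t))\in\Oc$.
\end{itemize}
Our only assumption on the damping region $\omega=\{\gamma>0\}$ is that
\begin{equation}\label{hyp-gamma}
(0,T)\times\omega\ \text{ satisfies (GCC) for some }T>0.
\end{equation}
Let $\Ec(\psi)=\frac12\int_M|\nabla\psi|^2$ be the Dirichlet energy. The total
energy $E(t)=\frac12\|\partial_t\phi(t)\|_{L^2}^2+\Ec(\phi(t))$ satisfies
\begin{equation}\label{energy}
E'(t)=-\int_M\gamma|\partial_t\phi|^2 .
\end{equation}
The equilibria of \eqref{eq} are the harmonic maps, that is the maps $\psi$ whose
tension field $\mathcal T(\psi)$, the tangential part of $\Delta\psi$, vanishes.
By a theorem of Simon \cite[Theorem 3]{Simon}, for every smooth harmonic map $h$
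there are $\theta\in(0,\frac12]$ and $C>0$ such that
\begin{equation}\label{LS}
|\Ec(\psi)-\Ec(h)|^{1-\theta}\leq C\|\mathcal T(\psi)\|_{L^2}
\end{equation}
for all $\psi:M\to N$ in a $\Cc^3$ neighbourhood of $h$. We call $\theta$ a
{\L}ojasiewicz exponent of $h$.

\medskip

Our first result says that the growth of the space-time gradient $\partial\phi$
is the only obstruction to convergence.

\begin{theorem}\label{th1}
Assume \eqref{hyp-gamma}. Let $\phi$ be a smooth solution of \eqref{eq} such that
$|\partial\phi|$ is bounded on its maximal forward interval of existence. Then
$\phi$ is global and there is a harmonic map $\phi_\infty$ such that
$$(\phi,\partial_t\phi)(t)\longrightarrow(\phi_\infty,0)\quad\text{in }\Cc^\infty(M)
\text{ as }t\to+\infty.$$
If $\theta$ is a {\L}ojasiewicz exponent of $\phi_\infty$, then
$\|\phi(t)-\phi_\infty\|_{L^2}$ is $O(t^{-\theta/(1-2\theta)})$ when
$\theta<\frac12$, and decays exponentially when $\theta=\frac12$.
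\end{theorem}

In view of \eqref{energy}, one has to exclude wave maps which move while staying
at rest in $\omega$. We do so for all analytic semilinear systems. We say that a
function $F(x,y)$ is \emph{analytic along} a map $y(t,x)$ if there is an open set
$\Vc$ of some $\CC^\nu$, containing all the values of this map, such that $F$ is
$\Cc^\infty$ on $M\times\Vc$ and holomorphic in $y$.

\begin{theorem}\label{th2}
Let $\Oc\subset(0,T)\times M$ be an open set satisfying (GCC). Let
$u\in\Cc^\infty([0,T]\times M,\RR^m)$ solve
\begin{equation}\label{eq-F}
\Box u=F(x,u,\partial u),
\end{equation}
where $F$ is analytic along $(u,\partial u)$. If $\partial_tu=0$ in $\Oc$, then
$\partial_tu=0$ in $[0,T]\times M$. In particular, a smooth wave map into $N$
which is at rest in $\Oc$ is a harmonic map, independent of time.
\end{theorem}

\noindent Let us comment on these statements.\\
$\bullet$ Theorem \ref{th2} contains no condition on the size of $u$, and no sign,
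growth or null condition on $F$. The metric and the dependence of $F$ on $x$ are
merely smooth.\\
$\bullet$ Theorem \ref{th2} cannot be proved by viewing $\partial_tu$ as a
solution of a linear equation with smooth coefficients. For such equations, (GCC)
does not imply unique continuation, by the recent counterexamples of Liao, L\"u
and Zhang \cite{LLZ} and of Filippas, Laurent and L\'eautaud \cite{FLL}.\\
$\bullet$ The hypothesis on $\partial\phi$ in Theorem \ref{th1} cannot be dropped
in general. Wave maps into spheres may blow up when $d=2$ \cite{RS} or $d=3$
\cite{Shatah}, and by finite speed of propagation this also happens for \eqref{eq}
on a flat torus if $\gamma$ vanishes on a ball. We do not determine all the data
for which the hypothesis holds. In particular, we do not prove it for large data
when $d=2$ and $N$ is negatively curved. Two cases where it does hold are given
in Theorem \ref{th3}.\\
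$\bullet$ We only consider smooth solutions, manifolds without boundary and
semilinear equations.

\bigskip

Locally damped wave maps were studied on the circle by Krieger and Xiang
\cite{KX} and by Coron, Krieger and Xiang \cite{CKX1,CKX2}. For a smooth compact
target, it is proved in \cite{CKX2} that every finite energy solution approaches
a closed geodesic along a sequence of times, and that closed geodesics along
which the curvature is negative are exponentially stable. These works rest on a
propagation of smallness which is specific to $d=1$. The first two questions
listed in \cite{CKX2} ask for extensions to higher dimensions and to other models
such as the Yang--Mills equations. We address the dynamics and the unique
continuation in these settings, but not the controllability. To our knowledge,
Theorem \ref{th1} is the first convergence result for \eqref{eq} with localized
damping and $d\geq2$.

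For the scalar equation $\Box u+f(u)=0$, unique continuation was long obtained
from Carleman estimates, under convexity assumptions stronger than (GCC), see for
instance \cite{DLZ}. Joly and Laurent \cite{JL} reached (GCC) in infinite time,
for $d=3$ and $f$ analytic and subcritical, in two steps:
\begin{itemize}
\item[(i)] a solution which is at rest in $\omega$ is analytic in time, by a
theorem of Hale and Raugel \cite{HR};
\item[(ii)] analyticity in time gives unique continuation without any convexity,
by the theory of Tataru, Robbiano--Zuily and H\"ormander \cite{Tataru,RZ,Hormander}.
\end{itemize}
Laurent and Loyola \cite{LL} then proved (i) in the time given by (GCC), and
Loyola \cite{Loyola} treated Schr\"odinger equations; see the survey \cite{LL2}.
The results of \cite{JL,LL} allow boundaries and finite energy solutions, but no
derivative in the nonlinearity. Their proofs use a Galerkin decomposition and the
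fact that $f(u)$ is a compact perturbation of the linear wave equation. This is
no longer true for \eqref{eq-F}.

We keep the division into steps (i) and (ii) of \cite{JL}, and we prove (i) by
another argument. All the derivatives $\partial_t^nu$ solve the same linearized
system, with sources made of derivatives of lower order. Under (GCC), this system
satisfies an observability estimate up to a remainder in $L^2$. The
counterexamples above show that such a remainder cannot be removed in general.
Here it does no harm, because the $L^2$ norm of $\partial_t^nu$ is already
controlled at step $n-1$. A majorant series then gives the analyticity.

The second difficulty of Theorem \ref{th1} is compactness. A bound on
$\partial\phi$ only says that the first order coefficients of the linearized
equation are bounded, which is too weak for the usual propagation arguments. We
use the null structure of wave maps to replace these coefficients by smooth ones,
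up to a small error.

\bigskip

We give two applications. The first one lists cases where the conclusion of
Theorem \ref{th1} is unconditional.

\begin{theorem}\label{th3}
Assume \eqref{hyp-gamma}. The solution of \eqref{eq} is global and converges as in
Theorem \ref{th1} in each of the following cases:\\
a) $d=1$ and the smooth initial data are arbitrary;\\
b) $d$ is arbitrary, $N$ has non-positive sectional curvature, and the initial
data belong to a suitable $\Cc^\infty$ neighbourhood of $(h,0)$, where $h$ is any
smooth harmonic map.
\end{theorem}

The second one concerns gauge fields, in any dimension.

\begin{theorem}\label{th4}
Consider a smooth solution of the Yang--Mills equations on
$([0,T]\times M,-dt^2+g)$, with compact structure group. If its electric field
vanishes in an open set satisfying (GCC), then the solution is gauge equivalent
to a time-independent Yang--Mills connection over $M$.
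\end{theorem}

Section \ref{sect-basic} contains the notations and the linear estimates. Theorem
\ref{th2} is proved in Section \ref{sect-UCP}. The compactness of the trajectories
is established in Section \ref{sect-comp} and Theorem \ref{th1} in Section
\ref{sect-th1}. Theorems \ref{th3} and \ref{th4} are proved in Section
\ref{sect-appl}.

\section{Notations and basic properties}\label{sect-basic}

We set $X=(0,T)\times M$ and $X_t=(t,t+T)\times M$, and we write $\|\cdot\|_k$
for the norm of $H^k(X)$. We fix smooth vector fields $Z_1,\dots,Z_\ell$ on $M$
such that $|\nabla f|^2=\sum_j|Z_jf|^2$, for example the tangential parts of the
coordinate fields in an isometric embedding. We set $Z_0=\partial_t$ and
$\partial u=(Z_0u,\dots,Z_\ell u)$. A product of $|I|$ of these fields is denoted
by $Z^I$. For matrices $B_0,\dots,B_\ell$, we write
$B\cdot\partial u=\sum_\alpha B_\alpha Z_\alpha u$. The null form
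$Q(u,v)=\partial_tu\,\partial_tv-\sum_{j\geq1}Z_ju\,Z_jv$ satisfies the classical
identity
\begin{equation}\label{leibniz}
\Box(uv)=u\,\Box v+(\Box u)v+2Q(u,v).
\end{equation}

The set of the geodesics with unit speed is compact. Hence an open set $\Oc$
satisfying (GCC) contains a compact set whose interior still satisfies (GCC). We
denote by $\chi\in\Cc^\infty_0(\Oc)$ a function equal to $1$ on such a compact set.

\subsection{Cauchy problem}

For $y\in N$, let $P(y)$ be the orthogonal projection of $\RR^m$ onto $T_yN$. It
is analytic in $y$. Composed with the nearest point projection, it extends
holomorphically to a neighbourhood of $N$ in $\CC^m$. When a map $\phi$ into $N$
is given, $P$ stands for $P(\phi)$. Differentiating $P^2=P$ gives
\begin{equation}\label{PdPP}
P(Z_\alpha P)=P(Z_\alpha P)(1-P).
\end{equation}
Since $P\partial\phi=\partial\phi$, we have $(1-P)\Box\phi=Q(P,\phi)$, and
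\eqref{eq} takes the two equivalent forms
\begin{equation}\label{eq2}
\Box\phi+\gamma\partial_t\phi=Q(P,\phi)\qquad\text{and}\qquad
P(\Box\phi+\gamma\partial_t\phi)=0.
\end{equation}
The first form is of the type \eqref{eq-F}.

We use the classical local theory, see \cite{SS}, which is not affected by the
linear tangential term $\gamma\partial_t\phi$. Smooth data give a unique maximal
smooth solution with values in $N$. It depends continuously on the data on compact
time intervals, and it can be continued as long as $|\partial\phi|$ stays bounded.

\subsection{Observability of the high frequencies}

The next lemma is a variant of the propagation of compactness by microlocal
defect measures, see \cite{BL} for systems. The approximation allowed in
\eqref{approx} will be needed in Section \ref{sect-comp}.

\begin{lemma}\label{lem-propag}
Let $\Oc\subset X$ satisfy (GCC). Let $(v_n)\subset\Cc^\infty(\overline X,\CC^m)$
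be bounded in $H^1(X)$, with $v_n\to0$ in $L^2(X)$ and $\partial_tv_n\to0$ in
$L^2_{loc}(\Oc)$. Assume that there is $R>0$ with the following property. For each
$\e\in(0,1)$, there are smooth functions $w_n$ tending to $0$ in $L^2(X)$, and
smooth matrices $B_\alpha$ independent of $n$ and bounded by $R$, such that
\begin{equation}\label{approx}
\limsup_{n\to\infty}\big(\|v_n-w_n\|_1+\|\Box w_n-B\cdot\partial w_n\|_0\big)\leq\e .
\end{equation}
Then $v_n\to0$ in $H^1_{loc}(X)$.
\end{lemma}

\begin{proof}
Let $S=\{\tau^2+|\xi|_x^2=1\}\subset T^*X$. We recall the theorem of G\'erard and
Tartar \cite{Gerard,Tartar}. If $(w_n)$ is bounded in $H^1$ and tends to $0$ in
$L^2$, then, along a subsequence,
$$\langle Aw_n,w_n\rangle\longrightarrow\int_S\mathrm{tr}\,(\sigma_2(A)\,d\mathbf M)$$
for every classical matrix pseudodifferential operator $A$ of order $2$ whose
kernel has compact support in $X\times X$. Here $\mathbf M$ is a Radon measure
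with values in the non-negative Hermitian matrices. We call its trace the defect
measure of $(w_n)$. The modulus of the above limit is at most the integral of
$|\sigma_2(A)|$ for this measure.

Let $\mu$ be the defect measure of a subsequence of $(v_n)$. We have to show that
$\mu=0$. For each $\e$, we extract further to obtain a defect measure $\mu_\e$ of
$(w_n)$. By \eqref{approx}, $\mu_\e\to\mu$ in the sense of distributions as
$\e\to0$. As the measures are non-negative, the convergence also holds against
continuous functions with compact support.

Since $\Box w_n$ is bounded in $L^2$, the measures $\mu_\e$, and thus $\mu$, are
carried by $\Sigma=S\cap\{p=0\}$, where $p=\tau^2-|\xi|_x^2$. On $\Sigma$, we have
$2\tau^2=1$. Let $H=H_p/(2\tau)$, where $H_p$ is the Hamiltonian field of $p$.
This field is tangent to $\Sigma$, and its integral curves lie above the curves
$(t,x(t))$ of (GCC).

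Let $a\in\Cc_0^\infty(\Sigma)$, extended as a symbol of degree $0$, and let $A$ be
a scalar operator of order $1$ with principal symbol $\tau a$ and compactly
supported kernel. The principal symbol of $[\Box,A]$ is equal to $iHa$ on
$\Sigma$, and
$$\langle[\Box,A]w_n,w_n\rangle=\langle Aw_n,\Box w_n\rangle-\langle\Box w_n,A^*w_n\rangle .$$
On the right, we replace $\Box w_n$ by $B\cdot\partial w_n$, using
\eqref{approx}. In the limit $n\to\infty$, we get
$$\Big|\int Ha\,d\mu_\e\Big|\leq CR\int|a|\,d\mu_\e+C_a\,\e ,$$
where $C$ depends neither on $a$ nor on $\e$, and $C_a$ does not depend on $\e$.
No derivative of $B$ appears here. Letting $\e\to0$, we find
\begin{equation}\label{transport}
\Big|\int Ha\,d\mu\Big|\leq CR\int|a|\,d\mu .
\end{equation}

The flow of $H$ identifies $\Sigma$ with $(0,T)\times Y$, where $Y$ is a compact
manifold, and $H$ with $\partial_t$. Since $\partial_tv_n\to0$ in
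$L^2_{loc}(\Oc)$, the measure $\mu=2\tau^2\mu$ vanishes above $\Oc$. By (GCC),
each point of $Y$ thus has a neighbourhood $V$ such that $\mu(J\times V)=0$ for
some non-empty open interval $J$. Let $b\in\Cc_0^\infty(V)$ be non-negative and
let $\varrho_\delta\geq0$ be a mollifier supported in $(-\delta,\delta)$. By
\eqref{transport}, the function
$$f(s)=\int\varrho_\delta(s-t)\,b(y)\,d\mu(t,y)$$
satisfies $|f'|\leq CRf$ on $(\delta,T-\delta)$. For small $\delta$, it vanishes
at the middle of $J$, hence everywhere. Therefore $\mu=0$ on $(0,T)\times V$, and
so $\mu=0$.
\end{proof}

We deduce an estimate of the type introduced in \cite{BLR}.

\begin{prop}\label{prop-obs}
Let $\Oc\subset X$ satisfy (GCC) and let $L=\Box-B\cdot\partial-W$, where the
matrices $B_\alpha$ and $W$ are smooth on $\overline X$. For each integer
$k\geq0$, there is $C>0$ such that
\begin{equation}\label{obs}
\forall v\in\Cc^\infty(\overline X,\CC^m),\qquad
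\|v\|_{k+1}\leq C\big(\|Lv\|_k+\|\chi\partial_tv\|_k+\|v\|_0\big).
\end{equation}
\end{prop}

\begin{proof}
Let $k=0$. If \eqref{obs} fails, there is a sequence with $\|v_n\|_1=1$ for which
the three terms on the right tend to $0$. Lemma \ref{lem-propag}, applied to the
open set $\{\chi\neq0\}$ with $w_n=v_n$, shows that $v_n\to0$ in $H^1_{loc}(X)$.
This contradicts the energy estimate
$$\|v_n\|_1\leq C\big(\|v_n\|_{H^1((T/3,2T/3)\times M)}+\|Lv_n\|_0\big).$$

Let $k\geq1$. The commutator $[L,Z^I]$ has order at most $|I|+1$. Hence the vector
$(Z^Iv)_{|I|\leq k}$ solves a larger system of the same form, with source
$(Z^ILv)_{|I|\leq k}$. The case $k=0$ then gives \eqref{obs} with $\|v\|_k$ in
place of $\|v\|_0$. We conclude with the inequality
$\|v\|_k\leq\delta\|v\|_{k+1}+C_\delta\|v\|_0$.
\end{proof}

\section{Analyticity in time and unique continuation}\label{sect-UCP}

\subsection{Propagation of analyticity}

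We say that a smooth function $u$ is \emph{analytic in time} in a set $U$ if, for
each compact set $K\subset U$ and each $k$, there is $C$ such that
$\|\partial_t^nu\|_{\Cc^k(K)}\leq C^{n+1}n!$ for all $n$. In order to include the
Yang--Mills equations, we couple \eqref{eq-F} with an ordinary differential
equation.

\begin{theorem}\label{th-analytic}
Let $u$ and $z$ be smooth vector-valued functions on $\overline X$ such that
\begin{equation}\label{eq-uz}
\Box u=F(x,u,\partial u,z),\qquad\partial_tz=G(x,u,\partial u,z),
\end{equation}
where $F$ and $G$ are analytic along $(u,\partial u,z)$. If $u$ is analytic in
time in an open set $\Oc\subset X$ satisfying (GCC), then $u$ and $z$ are analytic
in time in $\overline X$.
\end{theorem}

The unknown $z$ may be absent. One of its components may also be $t$, so that an
analytic dependence of $F$ and $G$ on time is allowed.

\begin{proof}
We fix an integer $k>(d+1)/2$, so that $H^k(X)$ is an algebra. We set
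$y=(u,\partial u,z)$ and $\Phi=(F,G)$, and for $n\geq1$,
$$y_n=(u_n,\partial u_n,z_n)=\frac{\partial_t^ny}{n!},\qquad a_n=\|y_n\|_k .$$
The chain rule reads
\begin{equation}\label{chain}
\frac1{n!}\,\partial_t^n\big[\Phi(x,y)\big]=D_y\Phi(x,y)\,y_n+R_n,
\end{equation}
where $R_1=0$ and
$$R_n=\sum_{j=2}^n\ \sum_{\substack{n_1+\dots+n_j=n\\ n_i\geq1}}
\frac1{j!}\,D_y^j\Phi(x,y)[y_{n_1},\dots,y_{n_j}].$$
The range of $y$ is a compact subset of $\Vc$. Hence the functions
$\Phi(x,y(t,x)+\zeta)$ are bounded in $\Cc^k(\overline X)$, uniformly for $\zeta$
in a small complex polydisc. By Cauchy's formula and the algebra property, there
is $\Lambda>0$ such that, for all $j\geq1$, the $j$-linear map
$\frac1{j!}D_y^j\Phi(x,y)$ has norm at most $\Lambda^j$ on $H^k(X)$. Thus
\begin{equation}\label{rn}
\|R_n\|_k\leq r_n:=\sum_{j=2}^n\Lambda^j
\sum_{\substack{n_1+\dots+n_j=n\\ n_i\geq1}}a_{n_1}\cdots a_{n_j}.
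\end{equation}
Note that $r_n$ only involves $a_1,\dots,a_{n-1}$.

Let $n\geq2$. The second equation of \eqref{eq-uz}, together with \eqref{chain} at
order $n-1$, gives
$$n\|z_n\|_k\leq\Lambda a_{n-1}+r_{n-1}.$$
Let $L=\Box-D_{\partial u}F(x,y)\cdot\partial-D_uF(x,y)$. This operator does not
depend on $n$. By the first equation of \eqref{eq-uz} and \eqref{chain},
$$\|Lu_n\|_k\leq\Lambda\|z_n\|_k+r_n .$$
By assumption, there is $b>0$ such that $\|\chi\partial_tu_n\|_k\leq b^n$ for all
$n\geq1$. Finally, $nu_n=\partial_tu_{n-1}$ is a component of $y_{n-1}$, so that
$\|u_n\|_0\leq a_{n-1}$. We have now bounded the three terms on the right of
\eqref{obs} for $v=u_n$. We obtain a constant $C$ such that
\begin{equation}\label{rec}
\forall n\geq2,\qquad a_n\leq C\,(r_n+r_{n-1}+a_{n-1}+b^n).
\end{equation}

Let $0<\rho<\min(1,1/b)$ and $s_J=\sum_{n=1}^Ja_n\rho^n$. If
$\Lambda s_{J-1}\leq\frac12$, then \eqref{rn} gives
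$$\sum_{n=2}^Jr_n\rho^n\leq\sum_{j\geq2}(\Lambda s_{J-1})^j\leq2\Lambda^2s_{J-1}^2 ,$$
and \eqref{rec} yields
$$s_J\leq a_1\rho+4C\Lambda^2s_{J-1}^2+C\rho\,s_{J-1}+C\sum_{n\geq2}(b\rho)^n .$$
We first choose $\delta>0$ with $\Lambda\delta\leq\frac12$ and
$4C\Lambda^2\delta\leq\frac12$. We then choose $\rho$ so small that
$a_1\rho+C\rho\delta+C\sum_{n\geq2}(b\rho)^n\leq\delta/2$. By induction,
$s_J\leq\delta$ for all $J$. Hence
$\|\partial_t^ny\|_k\leq\delta\rho^{-n}n!$ for all $n\geq1$. Since $k$ is
arbitrarily large, the Sobolev embeddings end the proof.
\end{proof}

\subsection{Proof of Theorem \ref{th2}}

When the solution itself is analytic in time, step (ii) reduces to elliptic unique
continuation. Passing to imaginary time is a classical device, which is also used
in \cite{LL2}. We need the theorem of Aronszajn \cite{Aronszajn} in the following
form: on a connected smooth Riemannian manifold, a vector-valued function $w$ of
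class $\Cc^2$ which satisfies $|\Delta w|\leq C(|w|+|\nabla w|)$ and vanishes in
a non-empty open set vanishes identically.

\begin{lemma}\label{lem-UC}
Let $v$ solve $\Box v=B\cdot\partial v+Wv$ in $X$, where $v$, $B$ and $W$ are
smooth and analytic in time in $X$. If $v$ vanishes in a non-empty open subset of
$X$, then $v\equiv0$.
\end{lemma}

\begin{proof}
By analyticity in time, $v$ vanishes in $(0,T)\times U$ for some non-empty open
set $U\subset M$. Let $t_0\in(0,T)$. The functions $v$, $B$ and $W$ extend
holomorphically, with values in $\Cc^2(M)$, to a complex disc centred at $t_0$.
The equation and the vanishing in $U$ persist in this disc. For small $\delta$,
the function $w(s,x)=v(t_0+is,x)$ thus satisfies
$$|(\partial_s^2+\Delta)w|\leq C\,(|w|+|\partial_sw|+|\nabla w|)\quad\text{in }(-\delta,\delta)\times M,$$
and it vanishes in $(-\delta,\delta)\times U$. Hence $w\equiv0$ and $v(t_0)=0$.
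\end{proof}

Let $u$ be as in Theorem \ref{th2}. All its time derivatives vanish in $\Oc$, so
Theorem \ref{th-analytic} shows that $u$ is analytic in time in $\overline X$. By
composition, so are $B=D_{\partial u}F(x,u,\partial u)$ and
$W=D_uF(x,u,\partial u)$. The function $v=\partial_tu$ solves
$\Box v=B\cdot\partial v+Wv$ and vanishes in $\Oc$. By Lemma \ref{lem-UC}, it
vanishes everywhere.\hfill$\square$

\section{Asymptotic compactness}\label{sect-comp}

In this section and the next one, $T$ is the time given by \eqref{hyp-gamma}. We
show here that a bound on the gradient of a damped wave map implies bounds on all
its derivatives, uniformly in time.

\subsection{Decay of the high frequencies of a tangent field}

Let $\phi$ be a solution of \eqref{eq}. A smooth function $v$ with values in
$\RR^m$ is called a \emph{tangent field} if $Pv=v$. For such a field, we set
$D_\alpha v=PZ_\alpha v$ and
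$$\Lc v=P(\Box v+\gamma\partial_tv),\qquad
e_v(t)=\frac12\int_M\Big(|v|^2+\sum_{\alpha=0}^\ell|D_\alpha v|^2\Big).$$
Differentiating $Pv=v$, we get
\begin{equation}\label{normal}
(1-P)Z_\alpha v=(Z_\alpha P)v .
\end{equation}
Thus $e_v$ is equivalent to $\|(v,\partial_tv)\|^2_{H^1\times L^2}$, with constants
depending only on $\sup|\partial\phi|$.

\begin{prop}\label{prop-decay}
For each $R>0$, there are $c>0$ and $C>0$ with the following property. For every
smooth solution $\phi$ of \eqref{eq} on $\overline X$ with $|\partial\phi|\leq R$,
and for every tangent field $v$,
\begin{equation}\label{decay}
e_v(T)+c\sup_{[0,T]}e_v\leq e_v(0)+C\big(\|\Lc v\|_0^2+\|v\|_0^2\big).
\end{equation}
\end{prop}

\begin{proof}
The constants below depend on $R$, but not on $\phi$ or $v$. We set
$$\overline e=\sup_{[0,T]}e_v,\qquad\mathcal D=\iint_X\gamma|D_0v|^2,\qquad
\eta^2=\|\Lc v\|_0^2+\|v\|_0^2 .$$

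\emph{Step 1: energy identity.} By \eqref{PdPP} and \eqref{normal}, we have
$|P(Z_\alpha P)Z_\beta v|\leq C|v|$ for all $\alpha$ and $\beta$. Consequently, up
to errors bounded by $C|v|$,
$$P\partial_tD_0v\simeq P\partial_t^2v,\qquad P\partial_tD_jv\simeq PZ_jD_0v,\qquad
P\,\mathrm{div}(P\nabla v)\simeq P\Delta v .$$
We differentiate $e_v$ and integrate by parts on $M$. This gives
$e_v'=\int_M\langle P\Box v,D_0v\rangle$, up to an error bounded by
$C\|v(t)\|_{L^2}\,e_v^{1/2}$. Since $P\Box v=\Lc v-\gamma D_0v$, we obtain
\begin{equation}\label{ev}
\forall t\in[0,T],\qquad
\Big|e_v(t)-e_v(0)+\int_0^t\!\!\int_M\gamma|D_0v|^2\Big|\leq C\eta\,\overline e^{\,1/2}.
\end{equation}

\emph{Step 2: observability.} We claim that
\begin{equation}\label{obs2}
\overline e\leq C(\mathcal D+\eta^2).
\end{equation}
Otherwise, there are solutions $\phi_n$ with $|\partial\phi_n|\leq R$ and tangent
fields $v_n$ such that $\overline e_n=1$ and $\mathcal D_n+\eta_n^2\to0$. By
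\eqref{ev}, $e_{v_n}\to1$ uniformly on $[0,T]$. The sequence $(v_n)$ is bounded in
$H^1(X)$ and tends to $0$ in $L^2(X)$. By \eqref{normal}, $\partial_tv_n\to0$ in
$L^2_{loc}((0,T)\times\omega)$.

Let $P_n=P(\phi_n)$. By \eqref{eq2}, $\Box\phi_n$ is uniformly bounded. Hence
$\partial P_n$ and $\Box P_n$ are uniformly bounded. We have
$$P_n\Box v_n=\Lc v_n-\gamma D_0v_n\longrightarrow0\quad\text{in }L^2(X).$$
Moreover, \eqref{leibniz} applied to $v_n=P_nv_n$ gives
$$(1-P_n)\Box v_n=(\Box P_n)v_n+2Q(P_n,v_n),$$
so that $\Box v_n$ is bounded in $L^2(X)$.

By Ascoli's theorem, we may assume that $P_n$ converges uniformly to a Lipschitz
function $P_\infty$. Given $\e>0$, we obtain by mollification a smooth
matrix-valued function $\widetilde P$ on $\overline X$ such that
$|\widetilde P-P_\infty|\leq\e$ and $|\partial\widetilde P|\leq C$, with $C$
independent of $\e$. We set $w_n=\widetilde Pv_n$. Since
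$v_n-w_n=(P_n-\widetilde P)v_n$ and $v_n\to0$ in $L^2$, we have
$\limsup\|v_n-w_n\|_1\leq C\e$. By \eqref{leibniz} again,
$$\Box w_n-2Q(\widetilde P,w_n)=P_n\Box v_n+(\Box\widetilde P)v_n
+(\widetilde P-P_n)\Box v_n+2Q(\widetilde P,v_n-w_n).$$
For fixed $\e$, the first two terms on the right tend to $0$ in $L^2(X)$. The
norms of the last two have an upper limit at most $C\e$. Finally, the coefficients
of the first order operator $2Q(\widetilde P,\cdot)$ are smooth, independent of
$n$ and bounded independently of $\e$. Lemma \ref{lem-propag} therefore shows that
$v_n\to0$ in $H^1_{loc}(X)$. This contradicts $e_{v_n}\to1$ and proves
\eqref{obs2}.

\emph{Step 3: conclusion.} By \eqref{obs2} and Young's inequality, the right-hand
side of \eqref{ev} is at most $\mathcal D/2+C\eta^2$. Hence
$e_v(T)+\mathcal D/2\leq e_v(0)+C\eta^2$, and a second use of \eqref{obs2} gives
\eqref{decay}.
\end{proof}

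\subsection{Bounds on the higher derivatives}

\begin{prop}\label{prop-bounds}
Let $T_*\geq T$ and let $\phi$ be a smooth solution of \eqref{eq} on
$[0,T_*]\times M$ with $|\partial\phi|\leq R$. For each $k\geq1$,
\begin{equation}\label{Hk}
\sup_{0\leq t\leq T_*-T}\|\phi\|_{H^k(X_t)}\leq C_k,
\end{equation}
where $C_k$ depends on $R$ and on a bound for the $\Cc^k$ norm of
$(\phi_0,\phi_1)$, but not on $T_*$.
\end{prop}

\begin{proof}
We denote by $O_s$ any function whose components are finite sums of terms
$$c(x,\phi)\,Z^{I_1}\phi^{i_1}\cdots Z^{I_q}\phi^{i_q},\qquad
q\geq0,\quad|I_l|\geq1,\quad\sum_l(|I_l|-1)\leq s,$$
where $c$ is a fixed smooth function. We have $O_sO_{s'}=O_{s+s'}$ and
$Z_\alpha O_s=O_{s+1}$, and $\partial_t^jP=O_{j-1}$ for $j\geq1$. By \eqref{eq2},
$\Box\phi=O_0$ and $\Box P=O_0$. The Gagliardo--Nirenberg--Moser product
inequality \cite[Chapter 13, Section 3]{Taylor}, applied to the bounded function
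$\partial\phi$, gives
\begin{equation}\label{GN}
\|O_s\|_{L^2(X_t)}\leq C(R)\big(1+\|\phi\|_{H^{s+1}(X_t)}\big).
\end{equation}

The bound \eqref{Hk} is clear for $k=1$. Assume that it holds for some $k\geq1$.
By \eqref{GN}, the terms $O_{k-1}$ are then uniformly bounded in $L^2(X_t)$. Let
$u=\partial_t^k\phi$. We apply $\partial_t^k$ to the identities
$(1-P)Z_\alpha\phi=0$ and $P(\Box\phi+\gamma\partial_t\phi)=0$. A term in which
$j\geq1$ derivatives fall on $P$ is of the form $O_{j-1}O_{k-j}$. Hence
\begin{equation}\label{lot}
(1-P)Z_\alpha u=O_{k-1},\qquad P(\Box u+\gamma\partial_tu)=O_{k-1}.
\end{equation}
Consider the tangent field $v=Pu$. We have $v=O_{k-1}$ and
$$\Lc v=P(\Box u+\gamma\partial_tu)+2PQ(P,u)+P(\Box P+\gamma\partial_tP)u=O_{k-1},$$
where the middle term is handled with \eqref{PdPP} and \eqref{lot}. We apply
Proposition \ref{prop-decay} on each $X_t$. It bounds $e_v$ on $[0,T]$ in terms of
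$e_v(0)$, and it gives
$$(1+c)\,e_v(t+T)\leq e_v(t)+C\qquad\text{for }0\leq t\leq T_*-T.$$
Using the equation, $e_v(0)$ is bounded in terms of the $\Cc^{k+1}$ norm of the
data. Thus $e_v$ is bounded on $[0,T_*]$, independently of $T_*$. By \eqref{lot},
$Z_\alpha u=Z_\alpha v+O_{k-1}$, and so $\partial_t^k\phi$ is uniformly bounded in
$H^1(X_t)$.

It remains to see that $\partial_t^j\phi$ is uniformly bounded in
$L^2((t,t+T),H^{k+1-j}(M))$ for $0\leq j\leq k+1$. We have just proved it for
$j=k+1$ and $j=k$. For $j\leq k-1$, we write
$$\Delta\partial_t^j\phi=\partial_t^{j+2}\phi+O_j .$$
By \eqref{GN}, the last term is uniformly bounded in $L^2((t,t+T),H^{k-1-j}(M))$.
Elliptic regularity on $M$ and a descending induction on $j$ give \eqref{Hk} at
order $k+1$.
\end{proof}

\section{Proof of Theorem \ref{th1}}\label{sect-th1}

Let $\phi$ be as in Theorem \ref{th1}. It is global by the continuation criterion.
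By Proposition \ref{prop-bounds}, each of its derivatives is bounded on
$[0,+\infty)\times M$. We denote by $E_\infty$ the limit of the non-increasing
function $E(t)$.

\subsection{Identification of the limit points}

\begin{prop}\label{prop-limit}
Every sequence $t_n\to+\infty$ has a subsequence along which $\phi(t_n+\cdot)$
converges in $\Cc^\infty(\overline X)$ to a time-independent harmonic map $h$,
with $\Ec(h)=E_\infty$.
\end{prop}

\begin{proof}
By Ascoli's theorem, a subsequence converges in $\Cc^\infty(\overline X)$ to a
solution $h$ of \eqref{eq2}, whose total energy is constant and equal to
$E_\infty$. By \eqref{energy}, $\partial_th=0$ in $(0,T)\times\omega$. Theorem
\ref{th2} shows that $\partial_th\equiv0$.
\end{proof}

To show that there is only one limit point, we have to compare the velocity with
the dissipation. Proposition \ref{prop-decay} does this for the high frequencies.
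The next lemma deals with the low ones.

\begin{lemma}\label{lem-low}
For each $\delta>0$, there is $C_\delta$ such that, for all $t$ large enough,
$$\|\partial_t\phi\|^2_{L^2(X_t)}\leq\delta\|\partial_t\phi\|^2_{H^1(X_t)}
+C_\delta\iint_{X_t}\gamma|\partial_t\phi|^2 .$$
\end{lemma}

\begin{proof}
Otherwise, there are times $t_n\to+\infty$ such that the functions
$$v_n=\partial_t\phi(t_n+\cdot)\,/\,\|\partial_t\phi\|_{L^2(X_{t_n})}$$
are well defined, are bounded in $H^1(X)$ and satisfy $\sqrt\gamma\,v_n\to0$ in
$L^2(X)$. After extraction, $v_n$ converges weakly in $H^1(X)$ and strongly in
$L^2(X)$ to some $v$, with $\|v\|_0=1$ and $v=0$ in $(0,T)\times\omega$.

Each $v_n$ solves the first equation of \eqref{eq2} linearized at
$\phi(t_n+\cdot)$. By Proposition \ref{prop-limit}, we may pass to the limit in
the coefficients. We get $\Box v=B\cdot\partial v+Wv$, where $B$ and $W$ are
smooth and independent of time.

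Let $v^\sigma$ be the convolution of $v$ in time with a mollifier supported in
$(-\sigma,\sigma)$. On $[2\sigma,T-2\sigma]\times M$, it solves the same equation,
it is smooth by elliptic regularity in $x$, and it vanishes for $x\in\omega$. For
small $\sigma$, the set $(2\sigma,T-2\sigma)\times\omega$ still satisfies (GCC).
Theorem \ref{th-analytic} and Lemma \ref{lem-UC} then give $v^\sigma=0$. Letting
$\sigma\to0$, we find $v=0$, a contradiction.
\end{proof}

\subsection{Convergence}

We conclude with the argument of Simon \cite{Simon}. As in the work of Haraux and
Jendoubi \cite{HJ} on waves damped everywhere, it is applied to a modified energy.

Let $v=\partial_t\phi$, which is a tangent field, and let
$\overline e(t)=\sup_{[t,t+T]}e_v$. Differentiating the second equation of
\eqref{eq2}, we get $\Lc v=-(\partial_tP)(\Box\phi+\gamma\partial_t\phi)$. Hence
$|\Lc v|\leq C|v|$, and Proposition \ref{prop-decay} gives
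$$e_v(t+T)+c\,\overline e(t)\leq e_v(t)+C\|v\|^2_{L^2(X_t)} .$$
We have $\|v\|^2_{H^1(X_t)}\leq C\,\overline e(t)$. By Lemma \ref{lem-low} with
$\delta$ small and by \eqref{energy}, there is $K>0$ such that the last term is at
most $\frac c2\,\overline e(t)+K(E(t)-E(t+T))$ for large $t$. Therefore the
non-negative function
$$\mathcal H(t)=e_v(t)+K\,(E(t)-E_\infty)$$
satisfies, for large $t$,
\begin{equation}\label{lyap}
\mathcal H(t)-\mathcal H(t+T)\geq\frac c2\,\overline e(t).
\end{equation}

By Proposition \ref{prop-limit}, the limit points of $\phi(t)$ in $\Cc^3(M)$ form
a compact set of harmonic maps with energy $E_\infty$. We cover this set by
finitely many open sets in which \eqref{LS} holds, and we let $\theta$ be the
smallest of the corresponding exponents. For large $t$, the map $\phi(t)$ belongs
to one of these sets. Since $\mathcal T(\phi)=D_0v+\gamma v$, we obtain
$|\Ec(\phi(t))-E_\infty|^{1-\theta}\leq C\,e_v(t)^{1/2}$. As $e_v$ is bounded and
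$1-\theta\geq\frac12$, it follows that
\begin{equation}\label{loj}
\mathcal H(t)^{1-\theta}\leq C\,\overline e(t)^{1/2}.
\end{equation}

If $\mathcal H$ vanishes at some large time, then \eqref{lyap} shows that $\phi$
is stationary from this time on, and we are done. Otherwise, the concavity of
$s\mapsto s^\theta$, together with \eqref{lyap} and \eqref{loj}, gives
$$\mathcal H(t)^\theta-\mathcal H(t+T)^\theta
\geq\theta\,\mathcal H(t)^{\theta-1}\big(\mathcal H(t)-\mathcal H(t+T)\big)
\geq c'\,\overline e(t)^{1/2}.$$
We sum this inequality over the times $t+jT$, $j\geq0$, and we find
\begin{equation}\label{length}
\int_t^{+\infty}\|\partial_t\phi(s)\|_{L^2}\,ds\leq C\,\mathcal H(t)^\theta .
\end{equation}
Thus $\phi(t)$ has a limit $\phi_\infty$ in $L^2(M)$. By Proposition
\ref{prop-limit}, $\phi_\infty$ is harmonic and $(\phi,\partial_t\phi)(t)$
converges to $(\phi_\infty,0)$ in $\Cc^\infty(M)$.

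Now that the limit is unique, we may take for $\theta$ any {\L}ojasiewicz exponent
of $\phi_\infty$. Let $\mathcal H_j=\mathcal H(jT)$. By \eqref{lyap} and
\eqref{loj}, we have
$\mathcal H_{j+1}\leq\mathcal H_j-c''\mathcal H_j^{2-2\theta}$ for large $j$. If
$\theta=\frac12$, then $\mathcal H_j$ decays geometrically. If $\theta<\frac12$,
convexity gives
$\mathcal H_{j+1}^{2\theta-1}-\mathcal H_j^{2\theta-1}\geq(1-2\theta)c''$, so that
$\mathcal H_j=O(j^{-1/(1-2\theta)})$. The rates of Theorem \ref{th1} follow from
\eqref{length}.\hfill$\square$

\section{Applications}\label{sect-appl}

\subsection{Two cases of unconditional convergence}

To prove Theorem \ref{th3}, it is enough to bound $|\partial\phi|$.

\medskip

\noindent\emph{\textbf{Case a).}} The manifold $M$ is a circle, with arc length
$x$. Let $p_\pm=\partial_t\phi\pm\partial_x\phi$. We have
$(\partial_t\mp\partial_x)p_\pm=\Box\phi$, and the tangential part of $\Box\phi$
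is $-\gamma(p_++p_-)/2$. Hence
$$(\partial_t\mp\partial_x)|p_\pm|^2=-\gamma\big(|p_\pm|^2+\langle p_+,p_-\rangle\big)
\leq\frac\gamma2\big(|p_\mp|^2-|p_\pm|^2\big).$$
By the maximum principle for this cooperative transport system, $|p_+|$ and
$|p_-|$ never exceed the larger of their two initial maxima.\hfill$\square$

\medskip

\noindent\emph{\textbf{Case b).}} We use two classical facts about targets with
non-positive curvature \cite{ES,Hartman}. A harmonic map minimizes $\Ec$ in its
homotopy class, and its gradient is bounded pointwise in terms of $M$ and of its
energy. Thus there is $R_0$ such that $|\nabla h'|\leq R_0$ for all harmonic maps
$h'$ homotopic to $h$.

We claim that $|\partial\phi|<R_0+1$ as long as the solution exists, if the data
are close enough to $(h,0)$. Otherwise, there are solutions $\phi_n$, whose data
converge to $(h,0)$ in $\Cc^\infty$, and first times $t_n$ at which
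$\max_M|\partial\phi_n(t_n)|=R_0+1$. By continuous dependence, $t_n\geq T$ for
large $n$. Proposition \ref{prop-bounds} with $T_*=t_n$ shows that, after
extraction, $(\phi_n,\partial_t\phi_n)(t_n)$ converges in $\Cc^\infty(M)$ to some
$(\psi_0,\psi_1)$. The map $\psi_0$ is homotopic to $h$, and \eqref{energy} gives
$$\tfrac12\|\psi_1\|_{L^2}^2+\Ec(\psi_0)\leq\Ec(h).$$
Hence $\psi_1=0$, and $\psi_0$ minimizes $\Ec$ in its homotopy class. So $\psi_0$
is harmonic, while $\max|\nabla\psi_0|=R_0+1$. This contradicts the choice of
$R_0$.\hfill$\square$

\subsection{Unique continuation for Yang--Mills fields}

We now prove Theorem \ref{th4}. By parallel transport along the lines
$x=\mathrm{const}$, we put the solution in temporal gauge. It becomes a path
$A(t)$ of connections over $M$, with curvature $F_A$ and electric field
$\mathsf E=\partial_tA$. The Yang--Mills equations read
$$\partial_t\mathsf E+d_A^*F_A=0,\qquad d_A^*\mathsf E=0 .$$
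We differentiate the first equation in time. Using
$\partial_tF_A=d_A\mathsf E$, the second equation and the Weitzenb\"ock formula,
we get
\begin{equation}\label{YM}
\partial_t^2\mathsf E+\nabla_A^*\nabla_A\mathsf E=F_A*\mathsf E+\mathrm{Ric}*\mathsf E,
\end{equation}
where $*$ stands for bilinear bundle maps which do not depend on time.

Let $\nabla$ be the covariant derivative of $A(0)$, let $a=A-A(0)$ and let
$z=(a,\nabla a)$. We realize the vector bundles involved as subbundles of trivial
ones. Then $\nabla^*\nabla$ differs from $-\Delta$, acting on each component, by a
first order operator with smooth time-independent coefficients. The curvature
$F_A$ and the coefficients of the first order operator
$\nabla_A^*\nabla_A-\nabla^*\nabla$ are polynomials in $z$. Therefore \eqref{YM}
gives a system
$$\Box\mathsf E=B(x,z)\cdot\partial\mathsf E+W(x,z)\mathsf E,\qquad
\partial_tz=(\mathsf E,\nabla\mathsf E),$$
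where $B$ and $W$ are polynomial in $z$ and smooth in $x$. It is of the form
\eqref{eq-uz}.

The vanishing of the electric field is a gauge invariant property, so that
$\mathsf E=0$ in an open set satisfying (GCC). By Theorem \ref{th-analytic},
$\mathsf E$ and $z$ are analytic in time in $\overline X$. Lemma \ref{lem-UC},
applied to the first equation, gives $\mathsf E\equiv0$. Hence $A$ is independent
of time and $d_A^*F_A=0$.\hfill$\square$

\end{document}
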